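\documentclass[leqno,11pt]{article}
\usepackage{amssymb,amsmath,amsthm,bm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{{\rm R}}
\newcommand{\W}{{\rm W}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\begin{center}
\bf\Large
Large Amplitude Flow of a Viscous Film down an Inclined Plane:
Uniform Estimates up to and beyond Wave Breaking
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the two-dimensional Navier--Stokes flow of a liquid film down an inclined plane when
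the aspect ratio $\delta$ is small. Ueno, Shiraishi, and Iguchi obtained estimates uniform in $\delta$
for small data, a small Reynolds number, a small inclination, and a short time.
We prove such estimates for smooth periodic data of arbitrary size, up to the breaking time of the
kinematic wave equation. The Reynolds number is limited only by the stability of plane Poiseuille flow.
For strong surface tension the inclination is arbitrary, so that the film may be linearly unstable.
On a gentle slope we also pass the breaking time: the solution exists for all time, and its thickness
converges to the entropy solution as $\delta\to0$.
\end{abstract}

\section{Introduction}
A layer $0<y<h(x,t)$ of a viscous incompressible liquid flows down a plane of inclination
$\alpha\in(0,\frac\pi2]$. We measure lengths by a reference thickness and velocities by the surface speed of
the laminar flow of that thickness, and we subtract a linear hydrostatic part from the pressure.
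The velocity $\bm u=(u_1,u_2)$ and the pressure $p$ then satisfy
\begin{equation}\label{NS}
\begin{cases}
\R(\bm u_t+\bm u\cdot\nabla\bm u)+\nabla p-\Delta\bm u=2\bm e_1,\quad \nabla\cdot\bm u=0&\text{for }0<y<h,\\
(\nabla\bm u+\nabla\bm u^{\rm T}-p\mathbf I)\bm n=(S\kappa-Bh)\bm n,\quad h_t+u_1h_x=u_2&\text{for }y=h,\\
\bm u=\bm0&\text{for }y=0.
\end{cases}
\end{equation}
Here $\bm n$ is the outer normal, $\kappa=(h_x/\sqrt{1+h_x^2})_x$, $B=2/\tan\alpha$, and $S=2\W/\sin\alpha$.
The Reynolds number $\R$ and the Weber number $\W$ are those of \cite{USI}.

For constant $h$ there is the Nusselt solution $\bm u=(2hy-y^2,0)$, whose flux is $f(h)=\frac23h^3$.
Benjamin \cite{Benjamin} and Yih \cite{Yih} found that it is unstable to long waves when
$\R h^3>\R_c=\frac54\cot\alpha$. In the thin film regime the data depend on $X=\delta x$ with $\delta\ll1$.
With $T=\delta t$, the first term of Benney's expansion \cite{Benney} is the kinematic wave equation
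\begin{equation}\label{kin}
\bar h_T+f(\bar h)_X=0,\qquad \bar h|_{T=0}=h_0 .
\end{equation}
For non-constant periodic $h_0$ its solution is smooth until the breaking time
$T_*=1/\max(-4h_0h_0')$, and has shocks afterwards.

Small perturbations of the Nusselt solution were studied by Nishida, Teramoto, and Win \cite{NTW},
Uecker \cite{Uecker}, and Tice \cite{Tice}. Bresch and Noble \cite{BN} obtained estimates uniform in $\delta$
when $\R$, $\alpha$, and the amplitude tend to zero with $\delta$. The result closest to ours is the main theorem of
Ueno, Shiraishi, and Iguchi \cite{USI}. For $\W_1\le\W\le\W_2\delta^{-2}$ and an amplitude independent of $\delta$,
it gives uniform estimates on a short interval of $T$, provided that $\R$, $\alpha$, and the data are small.
It gives a global solution when the amplitude is $O(\delta)$, and Ueno and Iguchi \cite{UI} used this to justify
equations of Burgers type. Thickness variations of order one have been treated for films driven by capillarity alone,
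by G\"unther and Prokert \cite{GP} for the Stokes equations and by Yu \cite{Yu} for the Navier--Stokes equations.
No shocks form in those problems. Traveling bores on an incline were constructed by Stevenson and Tice \cite{ST}.

Our purpose is to remove the smallness assumptions of \cite{USI}. Theorem \ref{thmA} gives uniform estimates for data of any
size and for every $T<T_*$. It allows $\R\max h_0^3<\R_*$, where $\R_*$ is at least the critical Reynolds number of plane
Poiseuille flow, and it allows every $\alpha$ if $\W\gtrsim\delta^{-1}$. Theorem \ref{thmB} shows that on a gentle slope the
solution is global and converges to the entropy solution of \eqref{kin}.

Two observations lead to these results. First, when $S$ is large the surface acts as a rigid lid on all but the longest
waves, so that inertia need not be absorbed by viscosity. Second, the thickness satisfies a viscous conservation law with a
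small error. This error destroys the maximum principle, and it acts for an infinite time. We recover the maximum principle
from one entropy inequality, by comparison with the Hopf--Lax formula on all dyadic time scales.
That one entropy determines the solution of a convex conservation law is due to Panov \cite{Panov} and to De Lellis, Otto,
and Westdickenberg \cite{DOW}, and a quantitative form is due to Lamy and Otto \cite{LO}. Lemma \ref{HL} is a variant of their
argument which uses the relative entropy of Dafermos \cite{Dafermos}. The smoothing change of variables follows Beale
\cite{Beale}, and the recovery of surface dissipation by a cross term is in the spirit of \cite{SK,USI}.

In Section 2 we fix the domain and state the theorems. Section 3 contains the energy estimate for the linear part, and
Section 4 the estimates for the nonlinear terms. The maximum principle is proved in Section 5 and the theorems in Section 6.

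\bigskip\noindent
{\bf Notation}. We put $\Omega=\mathbb R\times(0,1)$, with coordinates $(x,z)$, and $\Gamma=\{z=1\}$.
The norms of $H^s(\Omega)$ and $H^s(\Gamma)$ are $\|\cdot\|_s$ and $|\cdot|_s$, and $\|\cdot\|=\|\cdot\|_0$.
The inner products of $L^2(\Omega)$ and $L^2(\Gamma)$ are $(\cdot,\cdot)$ and $(\cdot,\cdot)_\Gamma$.
We put $V=\{\chi\in H^2(\Omega):\chi=\chi_z=0\text{ on }z=0\}$ and denote the norm of its dual by $\|\cdot\|_*$.
From now on $\nabla=(\partial_x,\partial_z)$, and $\partial=(\nabla,\nabla^2)$ is the list of derivatives of order one and two.
For a small parameter $\lambda>0$ and $x_0\in\mathbb R$ we put
\[
D=\lambda^{-1}\partial_x,\qquad \omega(x)=\lambda^{1/2}/\cosh\lambda(x-x_0).
\]
Periodic functions are regarded as functions on the line. All estimates are uniform in $x_0$.

\section{Reformulation of the problem and main results}
Fix an even $\beta\in C_0^\infty(-1,1)$ with integral one, and extend a function $a$ on $\Gamma$ by
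$(\E a)(x,z)=\int\beta(s)a(x-(1-z)s)\,{\rm d}s$. A derivative of order $i$ of $\E a$ is an average of the same kind of
$\partial_x^ia$. We have $\int_0^1|\hat\beta((1-z)k)|^2{\rm d}z\lesssim\langle k\rangle^{-1}$, and the averages are bounded
by the maximal function. Since the kernel has bounded support, summation over unit intervals gives
\begin{equation}\label{ext}
\|\omega\nabla^i\E a\|\lesssim|\omega\partial_x^ia|_{-1/2},\qquad
\|\omega\nabla^i\E a\|_{L^2_xL^\infty_z}\lesssim|\omega\partial_x^ia|_0 .
\end{equation}
The same holds with $\omega$ replaced by $1$.

We put $H=\E h$ and $y=Y(x,z,t)=zH$. For small slopes this maps $\Omega$ onto the liquid domain, and the derivatives in $x$
and $y$ become $\partial_1=\partial_x-Y_xY_z^{-1}\partial_z$ and $\partial_2=Y_z^{-1}\partial_z$.
We write $\bm u=\bm u[\psi]:=(\partial_2\psi,-\partial_1\psi)$ with $\psi=\psi_z=0$ on $z=0$, and we put
\begin{align*}
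\fm(\psi,\chi)&=\iint Y_z\,\bm u[\psi]\cdot\bm u[\chi],\\
\fa(\psi,\chi)&=\iint Y_z\{4\,\partial_1\partial_2\psi\,\partial_1\partial_2\chi
+(\partial_2^2-\partial_1^2)\psi\,(\partial_2^2-\partial_1^2)\chi\}.
\end{align*}
Testing \eqref{NS} with $\bm u[\chi]$, $\chi\in V$, eliminates the pressure and gives
\[
\R\iint\{Y_z\bm u_t+\psi_z\bm u_x-(\psi_x+Y_t)\bm u_z\}\cdot\bm u[\chi]+\fa(\psi,\chi)=(2+(S\kappa-Bh)_x,\chi)_\Gamma .
\]
We subtract the local Nusselt flow by setting
\[
\psi=H^3P(z)+\phi,\qquad P(z)=z^2-\tfrac13z^3 .
\]
The problem then takes the form
\begin{gather}
\R\,\fm(\phi_t,\chi)+\fa(\phi,\chi)=(J,\partial\chi)-\R(I,\nabla\chi)+((S\kappa-Bh)_x,\chi)_\Gamma,\label{weak}\\
h_t+q_x=0,\qquad q=f(h)+\phi|_\Gamma ,\label{mass}
\end{gather}
where $(J,\partial\chi)=(2,\chi)_\Gamma-\fa(H^3P,\chi)$ and
\begin{equation}\label{defI}
(I,\nabla\chi)=\iint\{Y_z(\bm u_t-\bm u[\phi_t])+\psi_z\bm u_x-(\psi_x+Y_t)\bm u_z\}\cdot\bm u[\chi].
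\end{equation}

We record the structure of these terms. All coefficients are smooth functions of $(z,H,\nabla H)$.
Each term of $\fa(\phi,\chi)$ is a coefficient times one of $\nabla^2\phi$, $\partial H\,\nabla\phi$ times one of
$\nabla^2\chi$, $\partial H\,\nabla\chi$. The terms of $\fa(H^3P,\chi)$ free of $\partial H$ are
$\iint2(1-z)(\chi_{zz}-H^2\chi_{xx})$. The first of them equals $(2,\chi)_\Gamma$, and we integrate the second by parts in $x$.
Thus $(J,\partial\chi)$ consists of terms $\partial H\,\partial\chi$ and $\partial H\,\partial H\,\nabla\chi$.
Finally, $\bm u_t-\bm u[\phi_t]$ is linear in $(H_t,\nabla H_t)$, with coefficients affine in $\nabla\phi$.
Hence every term of $I$ contains a derivative in $x$ or $t$.

To describe the range of $\R$, put $U=P'=2z-z^2$ and consider the Orr--Sommerfeld problem under a rigid stress-free lid,
\begin{equation}\label{OS}
\begin{cases}
(\partial_z^2-k^2)^2\zeta=(s+{\rm i}k\mathsf RU)(\partial_z^2-k^2)\zeta-{\rm i}k\mathsf RU''\zeta,\\
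\zeta(0)=\zeta'(0)=\zeta(1)=\zeta''(1)=0 .
\end{cases}
\end{equation}
Let $\R_*\in(0,\infty]$ be the largest number such that all eigenvalues $s$ have negative real part whenever $k>0$ and
$0\le\mathsf R<\R_*$. By odd reflection at $z=1$, an eigenfunction of \eqref{OS} is a mode of plane Poiseuille flow.
Hence $\R_*$ is at least the critical Reynolds number of that flow, whose numerical value is $5772.22$ \cite{Orszag}.
Its rigorous enclosure is the subject of \cite{WB}. The following bound is elementary.

\begin{lem}
We have $\R_*\ge\sqrt{1890}>43$.
\end{lem}
\begin{proof}
With the norms of $L^2(0,1)$, multiplication of \eqref{OS} by $\bar\zeta$ gives
\[
{\rm Re}\,s\,(\|\zeta'\|^2+k^2\|\zeta\|^2)+\|\zeta''\|^2+2k^2\|\zeta'\|^2+k^4\|\zeta\|^2\le2k\mathsf R\|(1-z)\zeta\|\|\zeta'\|.
\]
For every $c$ we have $\zeta(z)=\int_0^1\{(z-z')_+-c(1-z')\}\zeta''(z')\,{\rm d}z'$. The best choice of $c$ gives
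$|\zeta(z)|^2\le\frac1{12}z^3(1-z)^2(4-z)\|\zeta''\|^2$, so that $\|(1-z)\zeta\|^2\le\|\zeta''\|^2/945$.
It remains to use $\|\zeta''\|^2+2k^2\|\zeta'\|^2\ge2\sqrt2\,k\|\zeta''\|\|\zeta'\|$.
\end{proof}

We take the initial data $h=h_0(\delta x)$ and $u_1=u_0(\delta x,y)$, where $h_0$ and $u_0$ are smooth and $1$-periodic in $X$.
The component $u_2$ is determined by incompressibility. We assume that
\begin{equation}\label{data}
\begin{cases}
0<h_-\le h_0\le h_+,\qquad \R h_+^3<\R_*,\qquad \|h_0\|_{C^{m+2}}+\|u_0\|_{C^{m+2}}\le M,\\
\bm u=\bm0\text{ on }y=0,\text{ and the tangential stress vanishes on }y=h,\text{ at }t=0 .
\end{cases}
\end{equation}
The function $u_0$ may depend on $\delta$, and it need not be close to the Nusselt profile.
Throughout, $m\ge16$, $\R>0$, $h_\pm$, $M$, and $0<\W_1\le\W_2$ are fixed but arbitrary.
We write $[\,\cdot\,]_s^2$ for $\delta$ times the square of the $H^s$ norm in $(x,z)$ over one period.

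\begin{thm}[Uniform estimate up to breaking]\label{thmA}
Fix $h_0$ and $0<T_1<T_*$. There is $\alpha_0>0$ such that for every $\alpha\in(0,\frac\pi2]$ there are $\delta_0,C>0$ with
the following property. Assume \eqref{data}, $0<\delta\le\delta_0$, and one of the conditions
\[
{\rm(i)}\ \ \alpha\le\alpha_0,\ \ \W_1\le\W\le\W_2\delta^{-2};\qquad\quad
{\rm(ii)}\ \ \W_1\delta^{-1}\le\W\le\W_2\delta^{-2}.
\]
Then \eqref{NS} has a unique solution on $[0,T_1/\delta]$. On this interval $|h-\bar h|\le C\delta$ and
\begin{align}\label{estA}
&\|h\|_{H^m_X}^2+\delta^2\W\|h_X\|_{H^m_X}^2+[\partial_X^m\phi]_1^2+\sum_{j<m}[\partial_X^j\phi]_2^2\\
&\qquad+\int_0^{t}\Bigl\{\sum_{j\le m}[\partial_X^j\phi]_2^2+\sum_{j<m}[\partial_X^j\phi_t]_1^2\Bigr\}{\rm d}t'\le C.\notag
\end{align}
\end{thm}

\begin{thm}[Uniform estimate for all time]\label{thmB}
For every $\theta>0$ there are $\alpha_0,c_0,C>0$ with the following property. Assume \eqref{data} and
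\[
0<\alpha\le\alpha_0,\qquad\W_1\le\W\le\W_2\cot\alpha,\qquad0<\delta\le c_0\tan\alpha .
\]
Then \eqref{NS} has a unique solution for all $t\ge0$, and it satisfies
\begin{gather*}
h_--\theta\le h\le h_++\theta,\qquad|\partial_x^jh|\le C\tan^j\alpha\quad(j\le m-1),\\
\|\partial_x^j\phi\|_{L^\infty_xH^2_z}\le C\tan^j\alpha\quad(j\le m-5).
\end{gather*}
As $t\to\infty$, it converges exponentially to the Nusselt solution with the same mean thickness.
If $\bar h$ is the entropy solution of \eqref{kin}, then for all $X_1,X_2$ and $T\ge0$
\begin{equation}\label{rate}
\Bigl|\int_{X_1}^{X_2}(h-\bar h)\,{\rm d}X\Bigr|\le C(\delta\cot\alpha)^{1/3}(1+T)^{2/3}.
\end{equation}
For fixed $h_0$, we have $h\to\bar h$ in $L^p_{\rm loc}(\mathbb R\times[0,\infty))$ for all $p<\infty$ as $\delta\to0$.
\end{thm}

\noindent{\bf Remark 2.1.}
If $T_*<\infty$, the estimate \eqref{estA} cannot hold uniformly up to $T_*$, because $\bar h_X$ blows up there.
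Case (ii) contains Benney's scaling $\W\simeq\delta^{-2}$, Reynolds numbers above $\R_c$, and the vertical wall.

\medskip\noindent{\bf Remark 2.2.}
We treat the case $\varepsilon=1$ of \cite{USI}, in which the amplitude is independent of $\delta$. Unlike \cite{USI}, we assume
periodicity and take $m\ge16$ instead of $m\ge2$. The angle $\alpha_0$ depends on the bounds for the data, and in
Theorem \ref{thmA} also on $h_0$ and $T_1$. We do not treat steep slopes with $\W=O(1)$, and we do not decide whether $\R_*=\infty$.

\medskip
As in \cite{USI}, we rely on the classical local theory, which we use in the following form.
For the data \eqref{data} there is a unique solution on a maximal interval $[0,t_*)$, and it is smooth for $t>0$.
While the slope is so small that $Y_z\ge h/2$, all $x$-derivatives of $h$ and $\psi$ are continuous up to $t=0$ in
$L^2$ and $H^2$ over a period, respectively. If $t_*<\infty$, then
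$\|1/h\|_{L^\infty}+\|h\|_{C^4}+\|h_t\|_{C^4}+\|\bm u\|_{L^\infty}$ is unbounded.
For existence and uniqueness with large data see \cite{Allain,SS}; periodicity requires no change in the proofs.
The regularity follows from translation invariance as in \cite{PS}. The last assertion follows from maximal $L^p$--$L^q$
regularity for the Stokes problem \cite{Shibata}, since $\bm u\cdot\nabla\bm u$ is a linear term of lower order when $\bm u$ is bounded.

It therefore suffices to prove a priori estimates. We take $\lambda=\delta$ for Theorem \ref{thmA} and $\lambda=1/B$ for
Theorem \ref{thmB}. We put $\Lambda=1+B$ and introduce the lubrication flux and profile
\[
\bar q=f(h)-\tfrac13Bh^3h_x,\qquad\bar\psi=\tfrac32\bar qP(z).
\]
Let $\theta<h_-$ be so small that $\frac32\R\bar q<\R_*$ on
\[
\cK=\{(h,\bar q):h_--\theta\le h\le h_++\theta,\ 0\le\bar q\le f(h_++\theta)+4\theta\}.
\]
In Sections 3--5 we assume that, on an interval $[0,t_1]$,
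\begin{equation}\label{H}
(h,\bar q)\in\cK,\qquad|D^jh|\le K\ \ (1\le j\le m-1),\qquad\|D^j\phi\|_{L^\infty_xH^2_z}\le K'\ \ (j\le m-5).
\end{equation}
We also assume that $\delta\le\lambda$ and
\begin{equation}\label{P}
\lambda\Lambda\le2,\quad\lambda^2S\le K,\quad\Lambda\le KS,\quad S\ge S_0,\quad
\text{and either }\Lambda\ge S_0\text{ or }K\lambda S\ge1 .
\end{equation}
The constants $c$, $C$, and those in $\lesssim$ depend only on $m,\R,M,\cK,K,K'$. Constants written $c_K,C_K$ do not depend
on $K'$. The number $S_0$ is taken large and $\lambda$ small in terms of all constants chosen.

By \eqref{H} and \eqref{mass}, the functions $H-h$, $\partial H$, $H_t$, $\partial H_t$ are $O(\lambda)$. So are the derivatives
$\partial_x$, $\partial_x^2$, $\partial_t$ of $h$ and $\bar q$. Korn's inequality on each unit cell of the liquid domain gives
\begin{equation}\label{korn}
\fm(\chi,\chi)\ge c_K\|\chi\|_1^2,\qquad\fa(\chi,\chi)\ge c_K\|\chi\|_2^2\qquad(\chi\in V).
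\end{equation}

\section{Energy estimates}
In this section $(\eta,w)$, with $w(t)\in V$, solves the linear system
\begin{gather}
\R\,\fm(w_t,\chi)+\fa(w,\chi)+\R\,\fb(w,\chi)+(\Lambda\eta_x-S\eta_{xxx},\chi)_\Gamma=F(\chi)\quad(\chi\in V),\label{L1}\\
\eta_t+f'(h)\eta_x+g=G,\qquad g:=w_x|_\Gamma ,\label{L2}
\end{gather}
where
\[
\fb(w,\chi)=\iint\{\bar\psi_z(h^{-2}w_{xz}\chi_z+w_{xx}\chi_x)-h^{-2}\bar\psi_{zz}w_x\chi_z\}.
\]
We assume that $G=G_1+G_2$ with $|G_2|_{1/2}\lesssim\lambda\|w\|_1$. The surface energy and the surface dissipation are
\[
e(\eta)=\Lambda|\eta|_0^2+S|\eta_x|_0^2,\qquad Z^2=\Lambda|\eta_x|_{-1/2}^2+S|\eta_{xx}|_{-1/2}^2 .
\]
In either case of \eqref{P} we have
\begin{equation}\label{absorb}
|\eta_x|_{1/2}^2=|\eta_x|_{-1/2}^2+|\eta_{xx}|_{-1/2}^2\le S_0^{-1}Z^2+K\lambda e(\eta).
\end{equation}

The first lemma controls the vertical velocity. It is the only place where $\R_*$ enters.

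\begin{lem}\label{lid}
For $0<\epsilon<1$ there is $C_\epsilon$ such that the following holds. For every $\gamma\ge1$ there is $C'=C'(\epsilon,\gamma)$ and,
for small $\lambda$, a function $Q(t)$ such that
\begin{gather*}
-C'\|w\|_1(|\eta_x|_0+\lambda|\eta|_0)\le Q\le C'(\|w\|_1^2+|\eta_x|_0^2+\lambda^2|\eta|_0^2),\\
Q_t+\|w_x\|^2+\gamma|g|_0^2\le\epsilon\|w\|_2^2+C_\epsilon\|F\|_*^2+C'(|\eta_x|_0^2+\lambda^2|\eta|_0^2+|G|_0^2).
\end{gather*}
\end{lem}
\begin{proof}
{\it Step 1: freezing the coefficients.} Let $\rho>0$, to be chosen last. Take smooth functions $\theta_i$ on $\cK$ with
$\sum\theta_i^2=1$, each supported within distance $\rho$ of a point $\pi_i\in\cK$. We regard them as functions of $(x,t)$ through
$(h,\bar q)$. Their derivatives $\partial_x,\partial_x^2,\partial_t$ are bounded by $C_\rho\lambda$.
Put $w_i=\theta_iw$, $\eta_i=\theta_i\eta$, and $\mu_i(\chi)=\fm(w,\theta_i\chi)$.
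Let $\fm_i$ and $\fl_i$ be the forms $\fm$ and $\fa+\R\fb$ with $H=h$ and $(h,\bar q)$ frozen at $\pi_i$.
If $\chi|_\Gamma=0$, the term with $\Lambda$ and $S$ drops out of \eqref{L1}. For such $\chi\in V$ we obtain
\[
\R\,\partial_t\mu_i(\chi)+\fl_i(w_i,\chi)=F_i(\chi),\qquad\mu_i=\fm_i(w_i,\cdot)+r_i,\qquad
\partial_t\eta_i+\partial_xw_i|_\Gamma=G^i .
\]
For small $\lambda$, and with $r_i$ measured in the dual of $H^1$, the errors satisfy
\begin{gather*}
\sum\|F_i\|_*^2\lesssim\|F\|_*^2+\rho^2\|w\|_2^2,\qquad\sum\|r_i\|^2\lesssim\rho^2\|w\|_1^2,\\
\sum|G^i|_0^2\lesssim|\eta_x|_0^2+|G|_0^2+C_\rho\lambda^2(|\eta|_0^2+\|w\|_1^2).
\end{gather*}
Moreover $\sum\|\partial_xw_i\|^2+\sum|\partial_xw_i|_0^2$ equals $\|w_x\|^2+|g|_0^2$, term by term, up to $C_\rho\lambda^2\|w\|_1^2$.

We take the Fourier transform in $x$. By the trace theorem, the frequencies outside a band $k_0\le|k|\le1/k_0$ contribute at most
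$Ck_0\|w_i\|_2^2$ to $\|\partial_xw_i\|^2+|\partial_xw_i|_0^2$. In Steps 2 and 3 we first choose $k_0$ small. We then fix $k$ in the band,
drop the index $i$, and use norms on $(0,1)$, with constants depending on $k_0$.
Put $\mathsf V=\{\zeta\in H^2(0,1):\zeta(0)=\zeta'(0)=0\}$ and $\mathsf V_0=\{\zeta\in\mathsf V:\zeta(1)=0\}$.

{\it Step 2: the flow under the lid.} The form $\fl$ on $\mathsf V_0$ defines a sectorial operator $\mathcal O$ with compact resolvent in
$H_0^1(0,1)$, equipped with the inner product $\fm$. Integration by parts shows that the eigenvalue problem for $-h^2\mathcal O$ is
\eqref{OS}, with wave number $kh$ and $\mathsf R=\frac32\R\bar q<\R_*$. Hence ${\rm e}^{-t\mathcal O}$ decays exponentially, uniformly on the
compact set of parameters. Put $\mathcal T=\int_0^\infty{\rm e}^{-t\mathcal O^*}{\rm e}^{-t\mathcal O}{\rm d}t$.
This operator is positive. It maps $H_0^1$ boundedly into $\mathsf V_0$, because ${\rm e}^{-t\mathcal O^*}$ does so with norm
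$O(t^{-1/2}{\rm e}^{-ct})$. It also satisfies $2{\rm Re}\,\fl(\zeta,\mathcal T\zeta)=\fm(\zeta,\zeta)$ on $\mathsf V_0$.

Let $w^0\in H_0^1$ represent $\mu$, and put $\zeta=w-w(1)z^2\in\mathsf V_0$. Then $\|w^0-\zeta\|_1\lesssim|w(1)|+\|r\|$, and therefore
\begin{align*}
\R\,\partial_t\fm(\mathcal Tw^0,w^0)&=-2{\rm Re}\,\fl(w,\mathcal Tw^0)+2{\rm Re}\,F(\mathcal Tw^0)\\
&\le-c\|w\|_1^2+C(|w(1)|+\|r\|+\|F\|_*)(\|w\|_2+\|r\|).
\end{align*}
We use Young's inequality and $|w(1)|\le|kw(1)|/k_0$, integrate over the band, and sum over $i$.
For small $\rho$ this gives a function $Q_1$ with $0\le Q_1\le C_\epsilon\|w\|_1^2$ and
\[
\partial_tQ_1+\|w_x\|^2\le\tfrac\epsilon2\|w\|_2^2+C_\epsilon(|g|_0^2+\|F\|_*^2).
\]

{\it Step 3: the motion of the lid.} Suppose that $\zeta\in\mathsf V$ satisfies $\fm(\zeta,\chi)=0$ for all $\chi\in\mathsf V_0$.
Then $\zeta''=k^2h^2\zeta$ and $\zeta(0)=\zeta'(0)=0$, so that $\zeta=0$. Thus the functionals $\fm(\cdot,\chi)$, $\chi\in\mathsf V_0$,
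are dense in the dual of $\mathsf V$. For any $\epsilon''>0$ we can therefore find $\chi_*\in\mathsf V_0$ such that
\[
|\fm(\zeta,\chi_*)-\zeta(1)|\le\epsilon''\|\zeta\|_2\qquad(\zeta\in\mathsf V).
\]
By compactness, finitely many $\chi_*$ serve for all the parameters. Since $\eta_t=-{\rm i}kw(1)+G$, we obtain
\begin{align*}
\partial_t{\rm Re}\{{\rm i}k\mu(\chi_*)\bar\eta\}\le{}&-k^2|w(1)|^2+C\epsilon''\|w\|_2^2\\
&+C_{\epsilon''}\{\|r\|\|w\|_2+(\|w\|_2+\|F\|_*)|k\eta|+(\|w\|_1+\|r\|)|G|\}.
\end{align*}
Given $\epsilon'>0$, we choose $k_0$, $\epsilon''$, and $\rho$ small in this order. Integration and summation give a function $Q_2$ with
$|Q_2|\le C_{\epsilon'}\|w\|_1(|\eta_x|_0+\lambda|\eta|_0)$ and
\[
\partial_tQ_2+|g|_0^2\le\epsilon'(\|w\|_2^2+\|F\|_*^2)+C_{\epsilon'}(|\eta_x|_0^2+\lambda^2|\eta|_0^2+|G|_0^2).
\]
The lemma follows with $Q=Q_1+(\gamma+C_\epsilon)Q_2$ and $\epsilon'=\epsilon/(2\gamma+2C_\epsilon)$.
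\end{proof}

Let $\Pi_N$ be the projection onto the frequencies $|k|\le N\lambda$.

\begin{prop}\label{linear}
There are $c_1,C_1>0$ with the following property. Let $\gamma\ge1$, and let $N=0$, or $N\ge1$ and $\lambda\Lambda\ge1$.
If $S_0$ is large and $\lambda$ is small, there is a function $\mathcal E(t)$ with
$c_1\{\|w\|_1^2+e(\eta)\}\le\mathcal E\le C_\gamma\{\|w\|_1^2+e(\eta)\}$ and
\begin{align*}
&\mathcal E_t+c_1\|w\|_2^2+\gamma(Z^2+|g|_0^2)+N\lambda e(\eta)\\
&\qquad\le C_1(\|F\|_*^2+Z^2)+C_\gamma\{\lambda e(\eta)+\lambda^{-1}e(G_1)\}+C_N\lambda\Lambda|\Pi_N\eta|_0^2 .
\end{align*}
Here $c_1,C_1$ are independent of $\gamma$ and $N$, and $C_\gamma$ is independent of $N$.
\end{prop}
\begin{proof}
We take $\chi=w$ in \eqref{L1}. By \eqref{L2},
\[
(\Lambda\eta_x-S\eta_{xxx},w)_\Gamma=\tfrac12\partial_te(\eta)+O(\lambda)e(\eta)-(\Lambda\eta-S\eta_{xx},G)_\Gamma .
\]
The contribution of $G_1$ is at most $e(\eta)^{1/2}e(G_1)^{1/2}$. That of $G_2$ is bounded by
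\[
C\lambda\|w\|_1(\Lambda|\eta|_0+S|\eta_{xx}|_{-1/2})\lesssim\|w\|_1\{\lambda e(\eta)+Z^2\}^{1/2}.
\]
Integration by parts in $x$ gives $|\fb(w,w)|\lesssim\lambda\|w\|_1^2+\|w_x\|\|w\|_1$.
By \eqref{korn}, the function $\mathcal E_0=\R\,\fm(w,w)+e(\eta)$ therefore satisfies
\begin{equation}\label{E0}
\partial_t\mathcal E_0+c\|w\|_2^2\le C_0\{\|w_x\|^2+\|F\|_*^2+Z^2+\lambda e(\eta)+\lambda^{-1}e(G_1)\}.
\end{equation}

Next we take $\chi=z^2\E(\mathsf p\eta_x)$, where $\mathsf p=\mathsf p_1+\mathsf p_2$ is the Fourier multiplier with
\[
\mathsf p_1=2\gamma\langle k\rangle^{-1},\qquad\mathsf p_2=N\lambda k^{-2}\mathbf 1_{|k|>N\lambda}.
\]
Let $\chi_1$ and $\chi_2$ be the corresponding parts of $\chi$. The boundary term in \eqref{L1} equals
$2\gamma Z^2+N\lambda e((1-\Pi_N)\eta)$. If $N\lambda\le1$, then $|k|\mathsf p_2\le2\langle k\rangle^{-1}$. Hence \eqref{ext} gives
\[
\|\chi_1\|_2\lesssim\gamma|\eta_x|_{1/2},\quad\|\chi_1\|_1\lesssim\gamma|\eta_x|_0,\quad
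\|\chi_2\|_2\lesssim|\eta|_0+|\eta_x|_0,\quad\|\partial_t\chi_2\|_1\lesssim|\eta_t|_0 .
\]
Since $\partial_t\chi_1=\partial_x\{z^2\E(\mathsf p_1\eta_t)\}$, integration by parts gives
$|\fm(w,\partial_t\chi_1)|\lesssim\gamma\|w\|_2|\eta_t|_0$. Moreover $|\eta_t|_0\lesssim|g|_0+|\eta_x|_0+|G|_0$.
If $N\ne0$, we have $|\eta|_0^2\le\lambda e(\eta)$ and $e(\Pi_N\eta)\le C_N\Lambda|\Pi_N\eta|_0^2$.
Thus $\mathcal E_1=\R\,\fm(w,\chi)$ satisfies
\begin{align*}
\partial_t\mathcal E_1+2\gamma Z^2+N\lambda e(\eta)\le{}&\tfrac c4\|w\|_2^2+\|F\|_*^2+C_N\lambda\Lambda|\Pi_N\eta|_0^2\\
&+C_\gamma\{|g|_0^2+|\eta_x|_{1/2}^2+|G|_0^2+\lambda e(\eta)\}.
\end{align*}

We put $\mathcal E=\mathcal E_0+\mathcal E_1+C_0Q$. Here $Q$ is given by Lemma \ref{lid}, with $\epsilon=c/(4C_0)$ and with its parameter
$\gamma$ so large that the term $C_\gamma|g|_0^2$ is absorbed and $\gamma|g|_0^2$ is left. The inequality follows from \eqref{absorb} and
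$|G|_0^2\lesssim e(G_1)+\lambda^2\|w\|_1^2$. Finally, $|\mathcal E_1|$ and the negative part of $Q$ are at most
$C_\gamma(S_0^{-1/2}+\lambda^{1/2})\mathcal E_0$, which gives the lower bound for $\mathcal E$.
\end{proof}

\section{Estimate for nonlinear terms}
We return to the solution of \eqref{weak}--\eqref{mass} and put
\begin{gather*}
\eta=\omega D^mh,\qquad w=\omega D^m\phi,\qquad A_k=\sum_{j=1}^k|\omega D^jh|_0,\qquad A=A_m,\\
\Phi_k=\|\omega D^k\phi\|_2,\qquad\Psi_k=\|\omega D^k\phi_t\|_1,\qquad\cD_k=\sum_{j\le k}(\Phi_j^2+\Psi_j^2),\\
\nu=|\eta_x|_{1/2}+\lambda A,\qquad\cN=\Lambda A^2+S|\eta_x|_0^2,\qquad\Theta^2=\Lambda^{-1}\cD_4\sup_{x_0}\cN .
\end{gather*}
Interpolation gives $A\lesssim|\eta|_0+A_1$, and $A_k\le\epsilon A+C_\epsilon A_1$ for $k<m$. By \eqref{P} and \eqref{absorb},
\begin{equation}\label{cheap}
\nu^2+\lambda^2\Lambda^2A^2+\lambda^2S^2|\eta_{xx}|_{-1/2}^2\lesssim Z^2+\lambda\cN .
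\end{equation}
From \eqref{ext}, \eqref{H}, and $H_t=-\lambda\E Dq$ we obtain
\begin{align}
&|\nabla^iD^jH|\le C_K\lambda^i&&(i+j\le m-1),\label{H1}\\
&\|\omega\partial D^jH\|\lesssim\nu&&(j\le m),\label{H2}\\
&\|\omega\partial D^jH\|\lesssim\lambda(A+|\eta_x|_0),\qquad\|\omega\nabla^3D^jH\|\lesssim\lambda\nu&&(j\le m-1),\label{H3}\\
&\|\omega D^j(H_t,\partial H_t)\|\lesssim\lambda(\Phi_{j+1}+A+\nu)&&(j\le m-1).\label{H4}
\end{align}

We estimate products by the following rules. After $D^k$ with $k\le m$ has been applied, each term below is a product of a coefficient,
derivatives of $H$, a derivative of the test function, and at most two {\it flow factors}. By a flow factor we mean a derivative of $\phi$,
$\phi_t$, or $H_t$. A factor formed from $\phi_t$ is never accompanied by another flow factor.
By the structure recorded in Section 2, at most two factors have to be measured in $L^2_z$. The others are measured in $L^\infty_z$,
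by means of $H^1_z\subset L^\infty_z$ or \eqref{ext}.

(a) Suppose that \eqref{H1} applies to all the derivatives of $H$. We place the weight and the $L^2_x$ norm on the flow factor which carries
more derivatives $D$, or on a derivative of $H$ if there is no flow factor. The other flow factor is bounded by \eqref{H}, since
$m/2+3\le m-5$.

(b) Otherwise \eqref{H1} fails for exactly one factor. It takes the weight and the $L^2_x$ norm, and the flow factors carry at most three
derivatives $D$. Those formed from $\phi$ and $H_t$ are bounded by \eqref{H}. When the flow factor is formed from $\phi_t$, or when $D^mH$
multiplies $\partial\phi$, we use instead
\begin{equation}\label{cell}
\|\omega\,(D^mH,\nabla D^mH)\,(D^j\nabla\phi_t,D^j\partial\phi)\|\lesssim\Theta\qquad(j\le3).
\end{equation}
To prove \eqref{cell}, divide the line into intervals of length $1/\lambda$, on which $\omega$ is comparable to a constant.
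On each of them, $\lambda\int\sup_z|(D^mH,\nabla D^mH)|^2{\rm d}x\lesssim\Lambda^{-1}\sup_{x_0}\cN$ by \eqref{ext} and $\Lambda\le KS$.
The second factor is bounded in $L^\infty_xL^2_z$ by the Sobolev inequality in the variable $\lambda x$.
The factors $\partial D^jH$, $j\le m-1$, which are not covered by \eqref{H1} obey the same bound with an extra $\lambda$.

We first estimate the derivatives of order less than $m$, treating the surface force as given.

\begin{lem}\label{lower}
For $k\le m-1$ there is a function $\cP_k$ which lies between $c_K\sum_{j\le k}\Phi_j^2$ and $C_K\sum_{j\le k}\Phi_j^2$ up to an error
$C\lambda^2(A^2+|\eta_x|_0^2)$. If $k\le m-4$, the error is at most $C\lambda^2A_{k+3}^2$, and
\begin{equation}\label{Plow}
\partial_t\cP_k+c_K\cD_k\le C_K\lambda^2\Lambda^2A_{k+3}^2+C\lambda^2(A_{k+3}^2+\Phi_{k+1}^2).
\end{equation}
Moreover,
\begin{equation}\label{Phigh}
\partial_t\cP_{m-1}+c_K\cD_{m-1}\lesssim Z^2+\lambda\cN+\Theta^2+\lambda^2\Phi_m^2 .
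\end{equation}
\end{lem}
\begin{proof}
Write $\fm(\phi,\chi)=(\mathsf G\nabla\phi,\nabla\chi)$, and let $(\mathsf A\nabla^2\phi,\nabla^2\chi)$ be the principal part of $\fa$.
The coefficient of $\phi_{zz}\chi_{zz}$ in it is $1/\sigma$, where $\sigma=Y_z^3/(1+Y_x^2)^2$.
We replace $\chi$ by $\sigma\chi$ in \eqref{weak}, which makes this coefficient equal to one, and then apply $D^k$.
For $v=D^k\phi$ we obtain
\begin{equation}\label{levelk}
\R(\sigma\mathsf G\nabla v_t,\nabla\chi)+(\sigma\mathsf A\nabla^2v,\nabla^2\chi)=(F^0,(\chi,\nabla\chi))+(F^1,\nabla^2\chi)+(b_k,\chi)_\Gamma,
\end{equation}
where $b_k=D^k\{\sigma(S\kappa-Bh)_x\}$. By the choice of $\sigma$, the terms of $[D^k,\sigma\mathsf A]\nabla^2\phi$ which contain $\phi_{zz}$
multiply only $\chi_{xz}$ or $\chi_{xx}$. We have integrated them by parts in $x$ and included them in $F^0$.

Thus $F^1$ consists of the terms $\lambda D^j(\sigma\mathsf A)\nabla D^{k-j+1}\phi$ with $j\ge1$, and of $D^k$ applied to terms
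$\partial H\,\nabla\phi$ and $\partial H$. In particular, $\partial_tF^1$ contains no second derivative of $\phi_t$.
The term $F^0$ consists of $[D^k,\sigma\mathsf G]\nabla\phi_t$ and of terms which contain $\partial H$, $\nabla^3H$, $H_t$, $\nabla H_t$, or an extra
derivative $\partial_x=\lambda D$. Put
\[
\epsilon_k=\lambda(\cD_k^{1/2}+\Phi_{k+1}+A+\nu+\Theta),
\]
with $A+\nu+\Theta$ replaced by $A_{k+3}$ if $k\le m-4$, in which case only rule (a) is needed. The rules and \eqref{H1}--\eqref{H4} give
\[
\|\omega F^0\|\le C_K\sum_{j<k}\Psi_j+C\epsilon_k,\qquad\|\omega\partial_tF^1\|\lesssim\epsilon_k,\qquad
\|\omega F^1\|\lesssim\lambda\Bigl(\sum_{j\le k}\Phi_j+A+|\eta_x|_0\Bigr).
\]
In the last bound $A+|\eta_x|_0$ may also be replaced by $A_{k+3}$ if $k\le m-4$.

We take $\chi=\omega^2v_t$ in \eqref{levelk} and integrate the term with $F^1$ by parts in $t$. This gives
\begin{align*}
&\partial_t\bigl\{\tfrac12(\omega^2\sigma\mathsf A\nabla^2v,\nabla^2v)-(F^1,\nabla^2(\omega^2v))\bigr\}+c_K\Psi_k^2\\
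&\qquad\le C_K\Bigl(\sum_{j<k}\Psi_j^2+|\omega b_k|_{-1/2}^2\Bigr)+C\epsilon_k(\Phi_k+\Psi_k).
\end{align*}
The first term in braces is comparable to $\Phi_k^2$, by \eqref{korn} applied to $\sigma^{1/2}\omega v$. The choice $\chi=\omega^2v$ gives
\[
c_K\Phi_k^2\le C_K\Bigl(\sum_{j\le k}\Psi_j^2+|\omega b_k|_{-1/2}^2\Bigr)+C\epsilon_k^2 .
\]
We add a small multiple of the second inequality to the first. We then sum over the orders $0,\dots,k$ with rapidly decreasing weights, which
depend on $K$ but not on $K'$. The resulting sum of the expressions in braces is $\cP_k$.

It remains to bound $b_j$. For $j\le m-4$ we have $|\omega b_j|_0\le C_K(\lambda B+\lambda^3S)A_{j+3}\le C_K\lambda\Lambda A_{j+3}$.
For $j\le m-1$ we have
\[
|\omega b_j|_{-1/2}\lesssim\lambda\Lambda A+\lambda S|\eta_{xx}|_{-1/2}+\lambda^2S|\eta_x|_0 .
\]
Together with \eqref{cheap}, these bounds prove the lemma.
\end{proof}

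Next we show that the velocity relaxes to the lubrication profile. Put
\[
\tilde\phi=\phi+\tfrac12Bh^3h_xP,\qquad r=\tilde\phi|_\Gamma=q-\bar q,\qquad\mathcal Y=\iint\omega^2h^{-1}\tilde\phi_z^2 .
\]
Time integrals are understood to stop at $t_1$.

\begin{lem}\label{profile}
We have
\begin{gather}
\mathcal Y_t+c(\mathcal Y+|\omega r|_0^2)\lesssim\lambda(\cD_4+A_7^2),\label{Y}\\
\sum_{j\le4}\Phi_j^2+\int_t^{t+1}\cD_4\lesssim{\rm e}^{-ct}+\lambda^2\Lambda^2,\qquad
\sum_{j\le2}\|D^j\tilde\phi_z\|_{L^\infty}\lesssim{\rm e}^{-ct}+\lambda^c.\label{low}
\end{gather}
\end{lem}
\begin{proof}
We take $\chi=\omega^2\tilde\phi$ in \eqref{weak}. The terms which contain $H-h$, $\partial H$, $I$, $S\kappa_x$, or an $x$-derivative of $\phi$,
$\phi_t$, or $\chi$ are $O(\lambda(\cD_4+A_7^2))$. By \eqref{mass}, so is the term with $\partial_t(\tilde\phi-\phi)$.
What remains is
\[
\iint(\R h^{-1}\tilde\phi_{zt}\chi_z+h^{-3}\phi_{zz}\chi_{zz})+(Bh_x,\chi)_\Gamma
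=\iint(\R h^{-1}\tilde\phi_{zt}\chi_z+h^{-3}\tilde\phi_{zz}\chi_{zz}),
\]
because $\int_0^1P''\chi_{zz}{\rm d}z=2\chi|_\Gamma$. Poincar\'e's inequality in $z$ now gives \eqref{Y}.

By \eqref{H}, the right-hand side of \eqref{Plow} with $k=4$ is $O(\lambda^2\Lambda^2)$, which gives the first estimate in \eqref{low}.
Then \eqref{Y} gives $\mathcal Y\lesssim{\rm e}^{-ct}+\lambda$ for every $x_0$. The last estimate follows by interpolation with \eqref{H},
first in $\lambda x$ and then in $z$.
\end{proof}

\begin{lem}\label{top}
The pair $(\eta,w)$ solves \eqref{L1}--\eqref{L2}, with $e(G_1)\lesssim\lambda^2\cN$ and $|G_2|_{1/2}\lesssim\lambda\|w\|_1$.
For each $\epsilon>0$ there is $t_0$ such that, for small $\lambda$,
\[
\|F\|_*^2\le\epsilon\Phi_m^2+C\{|g|_0^2+Z^2+\lambda\cN+\cD_{m-1}+\Theta^2+\mathbf 1_{t\le t_0}\|w\|_1^2\},
\]
where $C$ does not depend on $\epsilon$.
\end{lem}
\begin{proof}
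Applying $\omega D^m$ to \eqref{mass}, we obtain \eqref{L2} with
\[
G_1=f'(h)\omega_x\omega^{-1}\eta-\omega[D^m,f'(h)]h_x,\qquad G_2=\omega_x\omega^{-1}w|_\Gamma .
\]
By \eqref{H}, $|G_1|_0\lesssim\lambda A$ and $|\partial_xG_1|_0\lesssim\lambda(|\eta_x|_0+\lambda A)$, which gives the bound for $e(G_1)$.
We now apply $D^m$ to \eqref{weak} and test with $\omega\chi$, where $\|\chi\|_2\le1$. The terms of $F$ fall into four groups.

{\it The forms $\fm$ and $\fa$, and $J$.} The commutator $[D^m,\mathsf G]\nabla\phi_t$ is bounded by $C(\cD_{m-1}^{1/2}+\Theta)$.
The commutator of $\fm$ with $\omega$ contains $\omega_xD^m\phi_t=\lambda^{-1}\omega_x\partial_xD^{m-1}\phi_t$. After an integration by parts in $x$ it is
bounded by $C\Psi_{m-1}$. The commutators of $\fa$ with $D^m$ and $\omega$, and the term $D^mJ$, are bounded by
$C(\cD_{m-1}^{1/2}+\Theta+\nu+\lambda\Phi_m)$.

{\it The surface force.} We have
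\[
(S\kappa-Bh)_x=-(\Lambda h_x-Sh_{xxx})+h_x+S\partial_x^2n(h_x),\qquad n(p)=O(p^3).
\]
The last two terms contribute at most $C(1+\lambda^2S)\nu$. The commutator of the first with $\omega$ is bounded by
$C(\lambda\Lambda A+\lambda S|\eta_{xx}|_{-1/2}+\nu)$.

{\it The terms of $I$ in which $D^m$ falls on $H_t$ or $\nabla H_t$.} Here $\nabla D^mH_t$ is the $x$-derivative of an average of
$\partial_xD^mq$, and we move this $x$-derivative onto the other factors. These terms are therefore bounded by
\[
C|\omega\partial_xD^mq|_0\lesssim|g|_0+\nu+\lambda\Phi_m .
\]

{\it The other terms of $I$.} If the derivative in $x$ or $t$ sits on a factor which carries fewer than $m$ derivatives $D$, it produces a
factor $\lambda$. Such terms are bounded by $C\lambda(\Phi_m+\cD_{m-1}^{1/2}+A+\nu)$. If $D^m\partial_x$ falls on $H$ or $\nabla H$, the term is bounded
by $C\nu$. There remain the two terms in which $D^m\partial_x$ falls on $\phi$, in $\psi_z\bm u_x$ and in $\psi_x\bm u_z$. Up to errors of the size
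just stated, they give $\fb(w,\chi)$ with $\psi$ in place of $\bar\psi$. Let $\fb'$ be the form $\fb$ with
\[
\psi-\bar\psi=\tilde\phi+(H^3-h^3)P
\]
in place of $\bar\psi$. Integrating its first part by parts in $x$, we get $|\fb'(w,\chi)|\lesssim\|w\|_1$.
Integrating instead its second part by parts in $z$, we get $|\fb'(w,\chi)|\lesssim\|(\psi-\bar\psi)_z\|_{L^\infty}\Phi_m$.
By \eqref{low}, the last factor in front of $\Phi_m$ is as small as we please for $t\ge t_0$.

The lemma now follows from \eqref{cheap}.
\end{proof}

\begin{prop}\label{master}
Let $N$ be as in Proposition \ref{linear}, and put $\cD=\Phi_m^2+\cD_{m-1}$. There is a function
$\cL\simeq\cN+\|w\|_1^2+\sum_{j<m}\Phi_j^2$ such that
\begin{equation}\label{main}
\cL_t+c\cD+cN\lambda\cN\le C(\lambda\cN+\Theta^2+\mathbf 1_{t\le t_0}\cL)+C_N\lambda\Lambda A_1^2 .
\end{equation}
The numbers $c,C,t_0$ and the constants in $\simeq$ are independent of $N$. Moreover, $\cL(0)\lesssim\Lambda$.
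\end{prop}
\begin{proof}
We put $\cL=\mathcal E+C_2\cP_{m-1}+\Lambda A_1^2$. By \eqref{mass},
\[
\partial_t(\Lambda A_1^2)\lesssim\lambda\Lambda A(A+\Phi_2)\lesssim\lambda\cN+\cD_{m-1}.
\]
We combine this with Proposition \ref{linear}, Lemma \ref{top}, and \eqref{Phigh}. First we choose $\epsilon=c_1/(4C_1)$ in Lemma \ref{top}.
Then we choose $C_2$ so large that $\cD_{m-1}$ is absorbed, and then $\gamma$ so large that $Z^2$ and $|g|_0^2$ are absorbed.
Finally, $\cN\lesssim e(\eta)+\Lambda A_1^2$. Also $|\Pi_N\eta|_0\le C_NA_1$, because $\omega D^mh$ is a sum of terms $D^j(\omega_jDh)$ with
$|\omega_j|\lesssim\omega$. The bound at $t=0$ follows from \eqref{data}, $\delta\le\lambda$, and $\lambda^2S\le K$.
\end{proof}

\section{Maximum principle for the thickness}
In this section $\lambda=1/B$, so that $1\le\lambda\Lambda\le2$. In the variables $(\xi,\tau)=(\lambda x,\lambda t)$, equation \eqref{mass} reads
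\begin{equation}\label{scalar}
h_\tau+\{f(h)-d(h)h_\xi+r\}_\xi=0,\qquad d(h)=\tfrac13h^3 .
\end{equation}
We call a positive function $\vartheta(\xi,\tau)$ {\it admissible} if it is integrable in $\xi$ and $|\vartheta_\xi|+|\vartheta_\tau|\le\vartheta$.

\begin{lem}\label{global}
We have $\cL\lesssim\Lambda$ on $[0,t_1]$, with a constant independent of $t_1$. For admissible $\vartheta$ and $0\le\tau_0<\tau_1\le\lambda t_1$,
\begin{equation}\label{rem}
\int_{\tau_0}^{\tau_1}\!\!\int\vartheta r^2\,{\rm d}\xi{\rm d}\tau\lesssim\lambda\int_{\tau_0}^{\tau_1}\!\!\int\vartheta h_\xi^2\,{\rm d}\xi{\rm d}\tau
+\lambda\int\vartheta(\xi,\tau_0)\,{\rm d}\xi .
\end{equation}
\end{lem}
\begin{proof}
Let $L$ be the supremum of $\cL/\Lambda$ over $x_0$ and $[0,t_1]$. For large $N$ and small $\lambda$, \eqref{main} gives
\[
\cL_t+cN\lambda\cL\le C(L\cD_4+\mathbf 1_{t\le t_0}\cL)+C_N .
\]
Since $\int_t^{t+1}\cD_4\lesssim1$ by \eqref{low}, we obtain $L\le C(1+L/N+C_N)$. We fix $N$ large and conclude that $L\lesssim1$.

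Now $\Theta^2\lesssim\cD_4$. We add to \eqref{main} a large multiple of \eqref{Plow} with $k=4$, and $\lambda^{-1}$ times a small multiple of
\eqref{Y}. We use $A_7^2\le\epsilon\lambda\cN+C_\epsilon A_1^2$. If $N$ was taken large enough, this yields a function $\mathcal M$ with
$\cL\lesssim\mathcal M\lesssim\lambda^{-1}$ and
\begin{equation}\label{M}
\mathcal M_t+2\lambda\mathcal M+c\lambda^{-1}|\omega r|_0^2\le CA_1^2+C\lambda^{-1}\mathbf 1_{t\le t_0}.
\end{equation}
We multiply this by $\vartheta(\lambda x_0,\lambda t)$ and integrate in $x_0$ and $t$. The term $2\lambda\mathcal M$ absorbs the time derivative of
$\vartheta$, and $\int\cosh^{-2}(\xi-\xi_0)\vartheta(\xi_0,\tau)\,{\rm d}\xi_0\simeq\vartheta(\xi,\tau)$. This gives \eqref{rem}.
\end{proof}

Define $\mathcal U$, up to a constant, by $\mathcal U_\xi=h$ and $\mathcal U_\tau=-q$. By \eqref{H} it is uniformly Lipschitz. Put
$k_-=\frac12(h_--\theta)$ and $k_+=2(h_++\theta)$, and define
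\[
f^*(\zeta)=\max_{k_-\le k\le k_+}\{k\zeta-f(k)\},\qquad
(\cS_\ell\,\mathcal U)(\xi)=\min_{\xi'}\Bigl\{\mathcal U(\xi')+\ell f^*\Bigl(\frac{\xi-\xi'}\ell\Bigr)\Bigr\}.
\]
This is the Hopf--Lax formula, and $\partial_\xi\cS_\ell\,\mathcal U$ is the entropy solution at time $\ell$ with datum $\mathcal U_\xi$.
A minimizer $\xi'$ satisfies $\xi-\xi'=\ell f'(h(\xi'))$. We write $f(h|k)=f(h)-f(k)-f'(k)(h-k)$, which is comparable to $(h-k)^2$.

\begin{lem}\label{HL}
For $0\le\tau_0\le\tau_0+\ell\le\lambda t_1$ we have
$|\mathcal U(\cdot,\tau_0+\ell)-\cS_\ell\,\mathcal U(\cdot,\tau_0)|\lesssim1+\ell^{2/3}$.
\end{lem}
\begin{proof}
Since $\mathcal U$ is Lipschitz, we may assume that $\ell$ is large. Fix $\xi_0$ and put $o=q-f(h)=r-d(h)h_\xi$.
Let $k$ be a Lipschitz solution of $k_\tau+f(k)_\xi=0$ with values in $[k_-,k_+]$. With $a=h-k$ and
$j=\int_k^h(h'-k)f'(h')\,{\rm d}h'$, we have
\begin{equation}\label{entropy}
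(\tfrac12a^2)_\tau+(j+ao)_\xi=(h_\xi-k_\xi)o-k_\xi f(h|k),\qquad h_\xi o\le-ch_\xi^2+Cr^2 .
\end{equation}

{\it Upper bound.} Let $\xi'$ be a minimizer for $\xi_0$, and put $\zeta=(\xi_0-\xi')/\ell$. The weight
\[
\vartheta=\exp\{-\ell^{-2/3}|\xi-\xi'-\zeta(\tau-\tau_0)|\}
\]
is admissible. By \eqref{entropy} with constant $k$ and by \eqref{rem}, we get $\iint\vartheta o^2\lesssim\ell$, the time integral being over
$[\tau_0,\tau_0+\ell]$. Hence $\iint\vartheta|o|\lesssim\ell^{4/3}$. Moreover,
\[
\frac{\rm d}{{\rm d}\tau}\int\vartheta\,\mathcal U=\int\vartheta(\zeta h-f(h)-o)\le f^*(\zeta)\int\vartheta+\int\vartheta|o|.
\]
We integrate in $\tau$ and divide by $\int\vartheta=2\ell^{2/3}$. The resulting averages of $\mathcal U$ differ from its values at the center by
$O(\ell^{2/3})$. Thus $\mathcal U(\xi_0,\tau_0+\ell)\le\mathcal U(\xi',\tau_0)+\ell f^*(\zeta)+C\ell^{2/3}$.

{\it Lower bound.} Let $\ell_0$ be a large constant, and put
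\[
s=\tau_0+\ell+\ell_0-\tau,\qquad\mathcal V=-sf^*\Bigl(\frac{\xi_0-\xi}s\Bigr),\qquad k=\mathcal V_\xi,\qquad
\vartheta={\rm e}^{(\mathcal V-\mathcal U)/\ell_0}.
\]
Then $\mathcal V_\tau=-f(k)$ and $|k_\xi|\lesssim1/s$. We also have $\ell_0\vartheta_\xi=-a\vartheta$ and
$\ell_0\vartheta_\tau=(f(h)-f(k)+o)\vartheta$. Outside an interval of length $O(s)$ we have $k=k_\pm$, and there $\vartheta$ decays exponentially.
For $\mathcal I=\int(\frac12a^2+s^{-1})\vartheta\,{\rm d}\xi$, the identity \eqref{entropy} gives
\begin{align*}
\mathcal I_\tau=\int\vartheta\Bigl[&(h_\xi-k_\xi)o-k_\xi f(h|k)+s^{-2}+\ell_0^{-1}(s^{-1}-\tfrac12a^2)o\\
&+\ell_0^{-1}\{\tfrac12a^2(f(h)-f(k))-aj\}+(\ell_0s)^{-1}(f(h)-f(k))\Bigr].
\end{align*}
The expression in braces equals $a\int_k^h(\frac{h+k}2-h')f'(h')\,{\rm d}h'$, which is at most $-ca^4$ by the uniform convexity of $f$.
In the last term we write $f(h)-f(k)=f(h|k)+f'(k)a$ and use
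\[
\ell_0^{-1}\int\vartheta f'(k)a=\int\vartheta f'(k)_\xi .
\]
This term is therefore at most $C\mathcal I/s$. By Young's inequality, the terms $k_\xi o$ and $\ell_0^{-1}(s^{-1}-\frac12a^2)o$ are at most
$\epsilon o^2+C_\epsilon(s^{-2}+\ell_0^{-2}a^4)$. For small $\epsilon$ and large $\ell_0$ we conclude that
\[
\mathcal I_\tau\le C_*s^{-1}\mathcal I+\int\vartheta(Cr^2-ch_\xi^2),
\]
with $C_*$ independent of $\ell_0$. The weight $s^{C_*}\vartheta$ is admissible if $\ell_0$ is large. We multiply by $s^{C_*}$, integrate, and use \eqref{rem}.
This gives
\[
\vartheta(\xi_0,\tau_0+\ell)\lesssim\mathcal I(\tau_0+\ell)\lesssim\ell^{C_*}\int\vartheta(\xi,\tau_0)\,{\rm d}\xi
\lesssim\ell^{C_*+1}\max_\xi\vartheta(\xi,\tau_0).
\]
Taking logarithms, we find $\mathcal U(\xi_0,\tau_0+\ell)\ge(\cS_{\ell+\ell_0}\mathcal U(\cdot,\tau_0))(\xi_0)-C\log\ell$.
Since $\cS_{\ell+\ell_0}\mathcal U-\cS_\ell\,\mathcal U$ is bounded, the proof is complete.
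\end{proof}

\begin{prop}\label{max}
If $\lambda$ and $\delta/\lambda$ are small, independently of $t_1$, then on $[0,t_1]$
\[
h_--\tfrac12\theta\le h\le h_++\tfrac12\theta,\qquad0<\bar q\le f(h_++\theta)+3\theta .
\]
\end{prop}
\begin{proof}
{\it Step 1: the slope and the flux.} Put $\mathsf L=\partial_\tau-d\,\partial_\xi^2+(f'-d'h_\xi)\partial_\xi$, the coefficients being evaluated at $h$.
By \eqref{scalar},
\[
\mathsf Lh=-r_\xi,\qquad\mathsf L\bar q=d\,r_{\xi\xi}-(f'-d'h_\xi)r_\xi .
\]
By \eqref{low}, both are $O(\varpi)$, where $\varpi={\rm e}^{-c\tau/\lambda}+\lambda^c$. For any smooth function $\mathsf f$ it follows that
\[
\mathsf L(\bar q-\mathsf f(h))=d\,\mathsf f''(h)h_\xi^2+O(\varpi).
\]
With $\mathsf f=f$ we get $\mathsf L(dh_\xi)\le-c(dh_\xi)^2+C\varpi$. Initially $h_\xi=O(\delta/\lambda)$, and the exponential in $\varpi$ has integral
$O(\lambda)$. The maximum principle gives
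\begin{equation}\label{oleinik}
h_\xi\le C(\delta/\lambda+\lambda^{c/2}),
\end{equation}
and in particular $\bar q>0$. Next take $\mathsf f(h)=f(h_++\theta)+\theta\{2-h^2/(h_++\theta)^2\}$.
Where $\bar q\ge\mathsf f(h)$ we have $d|h_\xi|\ge\theta$, so that $\mathsf L(\bar q-\mathsf f(h))\le-c+C\varpi$ there.
Since $\bar q<\mathsf f(h)$ initially, we obtain $\bar q\le\mathsf f(h)+C\lambda$. This is the upper bound for $\bar q$.

{\it Step 2: averages.} We say that $(b,\mu)$ holds at time $\tau$ if
\[
\mathcal U(\xi'',\tau)-\mathcal U(\xi',\tau)\le b(\xi''-\xi')+\mu\qquad\text{for all }\xi'\le\xi''.
\]
Suppose that $(b,\mu)$ holds at $\tau_0$, with $b\ge h_+$. Let $k>b$ be the slope of $\cS_\ell\,\mathcal U(\cdot,\tau_0)$ at a point $\xi$.
The minimizer is then $\xi'=\xi-\ell f'(k)$. Comparing it with $\xi''=\xi-\ell f'(b)>\xi'$, we get
\[
\mu\ge\ell\{f^*(f'(k))-f^*(f'(b))-b(f'(k)-f'(b))\}=\ell f(b|k).
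\]
Hence all slopes are at most $b+C\sqrt{\mu/\ell}$. By Lemma \ref{HL}, the pair
$(b+C\sqrt{\mu/\ell},\,C(1+\ell^{2/3}))$ holds at $\tau_0+\ell$.

At time $0$ the pair $(h_+,0)$ holds. Fix a large $\ell_*$. Any $\tau\ge\ell_*$ is a sum of consecutive time steps, each half as long as the
preceding one, of which the last lies in $[\ell_*,3\ell_*]$. The first step does not increase $b$. A later step of length $\ell$ starts with
$\mu\lesssim\ell^{2/3}$, and so increases $b$ by at most $C\ell^{-1/6}$. These increments form a geometric series.
If $\tau<\ell_*$ we use a single step. Thus $(h_++C\ell_*^{-1/6},C\ell_*^{2/3})$ holds at every time.

{\it Step 3: pointwise bounds.} By \eqref{oleinik} we may assume that $h_\xi\le\ell_*^{-2}$. Then
\[
h(\xi,\tau)\le\frac1{\ell_*}\int_{\xi-\ell_*}^\xi h+\frac1{\ell_*}\le h_++C\ell_*^{-1/6}\le h_++\frac\theta2
\]
if $\ell_*$ is large. The lower bound follows in the same way, with the inequalities of Step 2 reversed and the average taken over
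$[\xi,\xi+\ell_*]$.
\end{proof}

\section{Proof of the main theorems}
We shall choose $K$, and then $K'$, so that \eqref{H} holds strictly at $t=0$. We shall show that \eqref{H} on $[0,t_1]$ implies the same
inequalities strictly. By continuity, \eqref{H} then persists, and the continuation criterion of Section 2 gives existence.
The following lemma fixes $K'$ in both theorems.

\begin{lem}\label{closephi}
Suppose that $\cL\lesssim\Lambda$ on $[0,t_1]$. Then $\|D^j\phi\|_{L^\infty_xH^2_z}\le C_K$ for $j\le m-5$ and small $\lambda$.
\end{lem}
\begin{proof}
We have $\Theta^2\lesssim\cD_4$. Hence \eqref{main} and \eqref{low} give $\int_t^{t+1}\cD\lesssim\Lambda$, so that $\lambda^2\int_t^{t+1}\Phi_{m-3}^2\lesssim\lambda$.
Inequality \eqref{Plow} with $k=m-4$ now gives $\cP_{m-4}\le C_K+C\lambda$. We conclude by the Sobolev inequality in $\lambda x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
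We take $\lambda=\delta$ and $K\ge1+\sup_{T\le T_1}\|\bar h\|_{C^{m-1}}$. We first check \eqref{P}. We always have $\Lambda\le3S/(2\W_1)$, and
$\delta\Lambda\le2$ for small $\delta$. In case (ii), we have $2\W_1\le\delta S$ and $\delta^2S\le2\W_2/\sin\alpha$, so that \eqref{P} holds for a
suitable $K$ and small $\delta$. In case (i) we may therefore assume that $\W\le\W_1/\delta$. Then $\delta^2S\le1$ for small $\delta$, so that $K$,
$K'$, and $S_0$ can be chosen independently of $\alpha$. We choose $\alpha_0$ so that $\Lambda,S\ge S_0$.

Let $t_1\le T_1/\delta$, and apply Proposition \ref{master} with $N=0$. The period is $1/\lambda$, so the weighted norms for different $x_0$ are
equivalent to each other and to the norms in \eqref{estA}. Hence $\Theta^2\lesssim\Lambda^{-1}\cD_4\cL$. By \eqref{low},
\[
\Lambda^{-1}\int_0^{t_1}\cD_4\lesssim1+\lambda\Lambda T_1 .
\]
Gronwall's inequality gives $\cL+\int_0^{t}\cD\lesssim\Lambda$, with a constant depending also on $T_1$. This is \eqref{estA}, and Lemma
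\ref{closephi} improves the bound for $\phi$ in \eqref{H}.

Next,
\[
(h-\bar h)_T+f'(h)(h-\bar h)_X=-(f'(h)-f'(\bar h))\bar h_X-\phi_X|_\Gamma ,
\]
and the last term is $O({\rm e}^{-cT/\delta}+\delta\Lambda)$ by \eqref{low}. Integration along characteristics gives $|h-\bar h|\lesssim\delta\Lambda$.
By interpolation with the $H^m$ bound, $h-\bar h$ is small in $C^{m-1}$ for small $\delta$. Since $h_-\le\bar h\le h_+$ and
$\bar q-f(h)=O(\delta B)$, the remaining inequalities in \eqref{H} hold strictly.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
We take $\lambda=1/B=\frac12\tan\alpha$, so that $\delta/\lambda\le2c_0$. We have $\lambda^2S\le\W_2/(2\cos\alpha)$ and $S\ge2\W_1/\sin\alpha$.
Hence \eqref{P} holds for a suitable $K$ and small $\alpha$.

On $\cK$, the slope $h_\xi=(f(h)-\bar q)/d(h)$ is bounded by a constant which depends only on $\cK$. Consider solutions of \eqref{scalar} with $r=0$
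and $(h,\bar q)\in\cK$. By the Schauder estimates \cite{LSU}, their $\xi$-derivatives of order at most $m-1$ are bounded by a constant
$K_0=K_0(\cK,m)$ in two situations. The first is that the solution has existed for a time at least one. The second is that the derivatives of
its initial value, of orders $1$ to $m+1$, are bounded by one. We take $K\ge K_0+2$, and we take $c_0$ so small that our initial values have this property.

Assume \eqref{H} on $[0,t_1]$. Lemmas \ref{global} and \ref{closephi} and Proposition \ref{max} improve the bounds for $\phi$ and for $(h,\bar q)$.
We claim that $|D^jh|\le K_0+1$ for $1\le j\le m-1$ if $\lambda$ is small. Otherwise there are solutions with $\lambda_n\to0$ which satisfy \eqref{H} and violate
this bound at points $(\xi_n,\tau_n)$. We translate $\xi_n$ to $0$ and restrict to the time interval $[\max\{0,\tau_n-1\},\tau_n]$.
By Lemma \ref{global}, $h$ is bounded in $H^m$ on unit intervals of $\xi$, and $h_\tau$ is bounded by \eqref{H}. A subsequence therefore converges in
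$C^{m-1}_{\rm loc}$, uniformly in time. By \eqref{low}, the limit solves \eqref{scalar} with $r=0$, unless the time interval shrinks to a point, in which
case the limit is that of the initial values. Its derivatives are bounded by $K_0$, where we may assume $K_0\ge1$. This is a contradiction.

Thus \eqref{H} holds for all $t\ge0$, which gives global existence and the stated bounds. Lemma \ref{HL} with $\tau_0=0$ and $\ell=\lambda T/\delta$,
multiplied by $\delta/\lambda$, gives \eqref{rate}.

Let $h_*$ be the mean thickness. With integrals over one period, \eqref{scalar} gives
\[
\frac{\rm d}{{\rm d}\tau}\int(h-h_*)^2+c\int h_\xi^2\le C\int r^2 .
\]
Estimate \eqref{rem} holds on a period for $\vartheta={\rm e}^{\mu\tau}$ with $0\le\mu\le\frac12$. To see this, apply it to
${\rm e}^{\mu\tau-\epsilon|\xi|}$, multiply by $\epsilon$, and let $\epsilon\to0$. By Poincar\'e's inequality, for small $\mu=\mu(\delta/\lambda)>0$ we obtain
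\[
\int_0^\infty\!\!\int{\rm e}^{\mu\tau}(h_\xi^2+r^2)\,{\rm d}\xi{\rm d}\tau\lesssim\lambda/\delta .
\]
Together with \eqref{M}, this shows that $\mathcal M$, and hence $\cL$, decays exponentially. So the solution converges to the Nusselt solution of
thickness $h_*$.

In the variables $(X,T)$ the last estimate gives $\iint|q-f(h)|^2{\rm d}X{\rm d}T\lesssim\delta/\lambda$. By Lemma \ref{HL}, the rescaled primitive of $h$
converges locally uniformly to that of $\bar h$ as $\delta\to0$. Its derivatives in $X$ and $T$ converge weakly, so that $h\rightharpoonup\bar h$ and
$f(h)\rightharpoonup f(\bar h)$. Therefore $f(h|\bar h)\rightharpoonup0$. Since $f(h|\bar h)\ge c(h-\bar h)^2$ and $h$ is bounded, $h\to\bar h$ in
$L^p_{\rm loc}$ for every $p<\infty$.
\end{proof}

\end{document}
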